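\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\p}{\partial}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\Mas}{Mas}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\sgn}{sign}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{define}[lemma]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Finite-rank perturbations and real eigenvalues]{Finite-rank perturbations, the Maslov index, and the real eigenvalues of Hamiltonian differential operators}
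\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the lower bound of Cox, Curran, Latushkin and Marangell for the number of positive real eigenvalues of a Hamiltonian differential operator on a compact interval. A finite-rank perturbation removes the whole real spectrum. The real eigenvalues are therefore the points where a finite symmetric matrix, continuous in the spectral parameter, is singular. This matrix is explicit at zero and at infinity, and the bound follows from the intermediate value theorem. The Maslov index is needed only to identify the corner term in the bound, and no nondegeneracy is assumed. We also recover the formulas for this term in terms of eigenvalue curves, and show that the count holds for abstract selfadjoint operators.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We use a finite symmetric matrix to count the positive real eigenvalues of
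\[
N=\begin{pmatrix}0&-L_-\\ L_+&0\end{pmatrix},
\]
where $L_\pm$ are Schr\"odinger operators on $[0,\ell]$ with Dirichlet boundary conditions. Cox, Curran, Latushkin and Marangell \cite[Theorem 2.2]{CCLM} proved that there are at least $|P-Q-\fc|$ such eigenvalues. Here $P$ and $Q$ are the Morse indices of $L_+$ and $L_-$, and the \emph{corner term} $\fc$ is a local Maslov index attached to the kernel of $N$. Our purpose is to give a simpler proof of this theorem (Theorem~\ref{thm:bound}).

The starting point is that $N$ has no real spectrum when $L_+$ and $L_-$ are both strictly positive, and that a perturbation of finite rank always achieves this. The real eigenvalue problem then reduces to a symmetric matrix $M(\la)$ which has no poles on the real axis. It is diagonal at $\la=0$ and in the limit $\la\to\infty$, so its negative eigenvalues can be counted at both ends. Every eigenvalue of $M(\la)$ that changes sign on the way produces an eigenvalue of $N$.

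Bounds of this type are used to prove the instability of standing waves in nonlinear Schr\"odinger equations, where $N$ is the linearisation about the wave. They originate with Jones \cite{Jones} and Grillakis \cite{Grillakis}. The argument of \cite{CCLM}, which follows the geometric approach of Jones, shrinks the interval to $[0,s\ell]$ and computes a Maslov index around a large rectangle in the $\la s$-plane. One side is handled by the Morse index theorem, a second by a selfadjoint reformulation involving operator square roots, and a third by a bound on the spectrum. The corner term is then found by Lyapunov--Schmidt reduction and, for a two-dimensional kernel, the Malgrange preparation theorem. Maslov index bounds of the same form have since been obtained for a fourth-order equation \cite{CM} and for star graphs \cite{CS}. Our count takes place on the fixed interval and uses none of these steps. It also yields $\fc\in\{-1,0,1\}$ in every case, with no analysis of eigenvalue curves.

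A second group of proofs works with constrained eigenvalue counts; see, for example, \cite{KKS,CP}. The two closest to ours are those of Kapitula and Promislow \cite{KP} and of Koll\'ar and Miller \cite{KM}. Both project off the kernels of $L_\pm$ and pass to a generalised eigenvalue problem in $\la^2$. The first then analyses the Krein matrix of \cite{Kapitula}, which is finite but meromorphic. The second follows eigenvalue branches in finite dimensions, assuming $\ker L_+\perp\ker L_-$. From this graphical method, for which see also \cite{BB,KB}, we take the use of the intermediate value theorem, the auxiliary spectral parameter $\mu$, and the idea of counting the branches that leave zero downwards. Our contribution is the choice of matrix: there are no poles to account for, and the kernels need not be removed.

The other ingredients are also known. Finite-rank reduction is the method of Weinstein and Aronszajn \cite[\S IV.6]{Kato}, a form of the Birman--Schwinger principle. The estimate \eqref{eq:coercive} is the usual reason that quasidefinite matrices \cite{Vanderbei} are invertible. The symmetrisation of $N$, the boundary trace, the crossing form in $s$ and the device of deforming the path at the corner all appear in \cite{CCLM}. Lemma~\ref{lem:corner} is a local instance of the relation between Maslov index and spectral flow (cf.\ \cite{RS95}), and we prove it directly. No result of \cite{CCLM} is used in the proofs.

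Section~\ref{sec:setup} contains the statements, and Section~\ref{sec:matrix} contains the complete proof of the lower bound. In Section~\ref{sec:curves}, which is not needed for the bound, we recover the explicit values of $\fc$. Section~\ref{sec:applications} treats abstract operators and the relation to constrained counts.

\smallskip
\textbf{Notation}: Function spaces are real, with $L^2$ inner product $\langle\cdot,\cdot\rangle$ and norm $\|\cdot\|$. For a symmetric matrix or quadratic form $A$, the numbers of positive and negative eigenvalues are $n_+(A)$ and $n_-(A)$. We write
\[
S=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
\sigma=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\]

\section{Set-up and main results}\label{sec:setup}

Let $g,h\in C^2([0,\ell],\R)$, and let
\begin{equation}\label{eq:N}
L_+=-\p_{xx}-g(x),\qquad L_-=-\p_{xx}-h(x),\qquad
N=\begin{pmatrix}0&-L_-\\ L_+&0\end{pmatrix}.
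\end{equation}
The operators $L_\pm$ act in $L^2(0,\ell)$ with domain $H^2(0,\ell)\cap H^1_0(0,\ell)$. They are selfadjoint, and their spectra consist of simple eigenvalues tending to $+\infty$. Let $P$ and $Q$ be the numbers of negative eigenvalues of $L_+$ and $L_-$, and put
\[
z_\pm\coloneqq\dim\ker L_\pm\in\{0,1\},\qquad
n_+(N)\coloneqq\sum_{\la>0}\dim\ker(N-\la).
\]
We work with the selfadjoint operators
\[
L\coloneqq\diag(L_+,L_-),\qquad H\coloneqq\sigma L=SN,\qquad
T(\la,\mu)\coloneqq H-\la S+\mu\quad(\la,\mu\in\R).
\]
Since $T(\la,0)=S(N-\la)$, we have $\ker T(\la,0)=\ker(N-\la)$.

Fix $\delta\in(0,\frac12)$ such that $L$, and hence $H$, has no nonzero eigenvalue in $[-2\delta,2\delta]$. For small $\e\in(0,\delta)$ let
\begin{equation}\label{eq:nu}
\nu\coloneqq\sum_{0<\mu<\delta}\dim\ker T(\e,\mu)
\end{equation}
be the number of eigenvalues of $H-\e S$ in $(-\delta,0)$. It counts the zero eigenvalues of $H$ that become negative under the perturbation $-\e S$. The corner term $\fc$ is defined exactly as in \cite{CCLM}; see Definition~\ref{def:c}. We will see that neither number depends on $\e$ once $\e$ is small.

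\begin{theorem}\label{thm:bound}
For every operator $N$ of the form \eqref{eq:N},
\begin{equation}\label{eq:bound}
n_+(N)\geq|P-Q-\fc|.
\end{equation}
Moreover, $\fc=z_--\nu$ and $-z_+\leq\fc\leq z_-$. In particular $\fc\in\{-1,0,1\}$, and $\fc=0$ if $\ker N=\{0\}$.
\end{theorem}

Inequality \eqref{eq:bound} is \cite[Theorem 2.2]{CCLM}. We prove the theorem in Section~\ref{subsec:count}.

\begin{rem}
We count eigenvalues with geometric multiplicity, so \eqref{eq:bound} also holds with algebraic multiplicity. Multiplicities cannot be ignored. If $\ell=\pi$, $g=5$ and $h=0$, then $P=2$ and $Q=\fc=0$. The eigenvalues satisfy $\la^2=k^2(5-k^2)$ for $k=1,2,\dots$, and the only positive one is the double eigenvalue $\la=2$.
\end{rem}

Our second result expresses $\fc$ through the \emph{eigenvalue curves}. Extend $g$ and $h$ as $C^2$ functions slightly beyond $\ell$, and let $\Sigma$ be the set of real pairs $(\la,s)$ for which
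\[
Nw=\la w,\qquad w(0)=w(s\ell)=0
\]
has a nontrivial solution. Let $u$ and $v$ be unit vectors spanning $\ker L_+$ and $\ker L_-$, whenever these kernels are nontrivial. Let $\cJ\subseteq\{1,2\}$ contain $1$ exactly when $z_+=1$, and $2$ exactly when $z_-=1$. If $\ker L_+\perp\ker L_-$, define $r_j$ for $j\in\cJ$ by
\[
r_1\coloneqq-\frac{\langle\widehat v,u\rangle}{\ell\,u'(\ell)^2},\qquad
r_2\coloneqq\frac{\langle\widehat u,v\rangle}{\ell\,v'(\ell)^2},
\qquad\text{where}\quad -L_-\widehat v=u,\quad L_+\widehat u=v.
\]
By orthogonality of the kernels, these Dirichlet problems are solvable and $r_j$ does not depend on the solution chosen. A dot on $s_j$ denotes $d/d\la$.

\begin{theorem}\label{thm:curves}
Suppose that $\ker N\neq\{0\}$.
\begin{enumerate}[(1)]
\item If $z_+=z_-=1$ and $\langle u,v\rangle\neq0$, then $\fc=0$.
\item Let $\ker L_+\perp\ker L_-$, and assume $r_1\neq r_2$ if both are defined. Near $(0,1)$, the set $\Sigma$ is the union of the graphs of $C^1$ functions $s_j(\la)$, $j\in\cJ$, with $s_j(0)=1$, $\dot s_j(0)=0$ and $\ddot s_j(0)=2r_j$. Furthermore,
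\begin{equation}\label{eq:sharp}
\fc=\tfrac12\big(s_1^\sharp-s_2^\sharp\big),
\end{equation}
where $s_j^\sharp$ is the sign of $s_j(\la)-1$ for small $\la>0$ if $j\in\cJ$, and $s_j^\sharp=1$ otherwise.
\end{enumerate}
\end{theorem}

This covers all the cases of \cite[Theorem 4.14]{CCLM}, and the values $2r_j$ are the concavities in \cite[Theorems 2.9 and 4.6]{CCLM}. The curves are shown there to be $C^2$, which we neither need nor reprove.

\section{A finite-dimensional approach to the eigenvalue problem}\label{sec:matrix}

We first recall the definition of $\fc$. We then construct the matrix, follow it along a short path near $\la=0$, and prove Theorem~\ref{thm:bound}.

\subsection{The Maslov index and the corner term}

Give $\R^8=\R^4\times\R^4$ the symplectic form $\omega\big((a,b),(c,d)\big)=a\cdot d-b\cdot c$, and let $\cD=\{0\}\times\R^4$. A \emph{crossing} of a $C^1$ path $\Lambda(t)$, $a\leq t\leq b$, of Lagrangian planes is a point $t_0$ where $\Lambda(t_0)\cap\cD\neq\{0\}$. The \emph{crossing form} on this intersection is
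\[
\fm_{t_0}(q)=\omega\big(q,\p_tq(t_0)\big),
\]
where $q(t)\in\Lambda(t)$ is any $C^1$ curve with $q(t_0)=q$. The choice of curve is immaterial, because the derivatives of two such curves differ by an element of $\Lambda(t_0)$. A crossing is \emph{regular} if its form is nondegenerate.

We use only the following basic facts from \cite[\S\S1--2]{RS93}. Regular crossings are isolated. The Maslov index of a continuous path is additive under concatenation and invariant under homotopies with fixed endpoints. If all crossings are regular, it equals
\begin{equation}\label{eq:Mas}
\Mas(\Lambda)=-n_-(\fm_a)+\sum_{a<t<b}\big(n_+(\fm_t)-n_-(\fm_t)\big)+n_+(\fm_b).
\end{equation}
This is the endpoint convention of \cite{CCLM}. It differs from that of \cite{RS93} by a term depending only on $\Lambda(a)$ and $\Lambda(b)$.

For $0<s\leq1$ define
\[
\Tr_sw\coloneqq\big(w(0),\,w(s\ell),\,-\sigma w'(0),\,\sigma w'(s\ell)\big)\in\R^8.
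\]
As a differential expression, $T$ is $-\sigma\p_{xx}$ plus a symmetric matrix. Integration by parts gives
\begin{equation}\label{eq:Green}
\int_0^{s\ell}\big(Tw\cdot y-w\cdot Ty\big)\,dx=\omega(\Tr_sw,\Tr_sy).
\end{equation}
The differential equation $T(\la,\mu)w=0$, without boundary conditions, has a four-dimensional solution space on which $\Tr_s$ is injective. By \eqref{eq:Green} its image is a Lagrangian plane $\Lambda(\la,s,\mu)$. The map $\Tr_1$ identifies $\ker T(\la,\mu)$ with $\Lambda(\la,1,\mu)\cap\cD$.

The substitution $w\mapsto w(s\,\cdot)$ shows that $\Lambda(\la,s,0)$ is the plane called $\Lambda(\la,s)$ in \cite{CCLM}. The following is therefore \cite[Definition 3.14]{CCLM}.

\begin{define}\label{def:c}
For sufficiently small $\e>0$,
\begin{equation}\label{eq:c}
\fc\coloneqq\Mas\big(\Lambda(0,s,0);\,s\in[1-\e,1]\big)+\Mas\big(\Lambda(\la,1,0);\,\la\in[0,\e]\big).
\end{equation}
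\end{define}

\subsection{Finite-rank perturbation and construction of the matrix}

Let $E_\pm$ be the span of the eigenfunctions of $L_\pm$ with eigenvalue at most zero, so that $\dim E_+=P+z_+$ and $\dim E_-=Q+z_-$. The orthogonal projection $\Pi$ onto $E\coloneqq E_+\times E_-$ commutes with $L$ and $\sigma$. Since $L\geq2\delta$ on $E^\perp$, we can fix $\kappa>0$ with $L+\kappa\Pi\geq2\delta$.

For every $w$ we have $\langle Sw,\sigma w\rangle=0$. Hence, for \emph{all} real $\la$, all $\mu\in[0,\delta]$ and all $w\in\dom H$,
\begin{equation}\label{eq:coercive}
\big\langle(T(\la,\mu)+\kappa\sigma\Pi)w,\sigma w\big\rangle
=\big\langle(L+\kappa\Pi)w,w\big\rangle+\mu\langle w,\sigma w\rangle\geq\delta\|w\|^2.
\end{equation}
The selfadjoint operator $T+\kappa\sigma\Pi$ thus satisfies $\|(T+\kappa\sigma\Pi)w\|\geq\delta\|w\|$, so it has an inverse $R=R(\la,\mu)$ with $\|R\|\leq1/\delta$. Define
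\[
M(\la,\mu)\coloneqq\big(\sigma-\kappa\Pi R(\la,\mu)\big)\big|_E .
\]
This is a symmetric operator on the finite-dimensional space $E$. By the Neumann series it is real analytic on $\R\times[0,\delta]$.

\begin{lemma}\label{lem:M}
The matrix $M$ has the following properties.
\begin{enumerate}[(i)]
\item $\dim\ker M(\la,\mu)=\dim\ker T(\la,\mu)$.
\item $\p_\mu M$ is positive definite.
\item $n_-(M(0,0))=P$.
\item $M(\la,0)\to\sigma|_E$ as $\la\to\infty$, and $n_-(\sigma|_E)=Q+z_-$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $e\in E$ we have $TRe=e-\kappa\sigma\Pi Re=\sigma Me$. Every $w\in\ker T$ lies in $RE$, because $w=R(\kappa\sigma\Pi w)$. So $R$ maps $\ker M$ bijectively onto $\ker T$.

(ii) Since $\p_\mu R=-R^2$, we have $\langle\p_\mu M\,e,e\rangle=\kappa\|Re\|^2>0$ for $e\neq0$.

(iii) On $E$ we have $L+\kappa>0$ and $R(0,0)=\sigma(L+\kappa)^{-1}$, so $M(0,0)=\sigma L(L+\kappa)^{-1}$. This has $P$ negative eigenvalues on $E_+$ and none on $E_-$.

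(iv) If $e\in E$, then $Se\in\dom H$. Applying $R=R(\la,0)$ to $(H+\kappa\sigma\Pi-\la S)Se$ gives
\begin{equation}\label{eq:decay}
\la Re=R(H+\kappa\sigma\Pi)Se-Se.
\end{equation}
The right-hand side is bounded in $\la$, so $Re\to0$. Finally, $\sigma$ is $+1$ on $E_+$ and $-1$ on $E_-$.
\end{proof}

\subsection{A detour at the corner}

The behaviour of $T(\la,0)$ at $\la=0$ may be very degenerate, but the dependence on $\mu$ is monotone. We therefore join $(0,0)$ to $(\e,0)$ in the $\la\mu$-plane by the three segments
\begin{equation}\label{eq:detour}
(0,0)\longrightarrow(0,\delta)\longrightarrow(\e,\delta)\longrightarrow(\e,0).
\end{equation}
By the choice of $\delta$, the operator $T$ is invertible on the first segment, except possibly at $(0,0)$. It is invertible on the second because $\|(H+\delta)^{-1}\|\leq1/\delta$ and $\e<\delta$. In the interior of the third, the dimensions of its kernels add up to $\nu$, by \eqref{eq:nu}.

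\begin{lemma}\label{lem:detour}
$n_-(M(\e,0))=n_-(M(0,0))+\nu$.
\end{lemma}

\begin{proof}
We use only the continuity of $M$ and Lemma~\ref{lem:M}(i), (ii). The ordered eigenvalues of $M$ are continuous, and strictly increasing in $\mu$. On the first segment of \eqref{eq:detour}, the zero eigenvalues of $M(0,0)$ become positive and no other eigenvalue vanishes. On the second, no eigenvalue vanishes. On the third, $\mu$ decreases and exactly $\nu$ eigenvalues become negative.
\end{proof}

\begin{lemma}\label{lem:corner}
For small $\e>0$, the two terms in \eqref{eq:c} are $z_-$ and $-\nu$. Thus $\fc=z_--\nu$.
\end{lemma}

\begin{proof}
Let $w=(w_1,w_2)\in\ker L_+\times\ker L_-$. The curve $q(s)=\Tr_sw$ lies in $\Lambda(0,s,0)$, and the first four entries of $q(1)$ vanish. So the crossing form at $s=1$ is
\[
\omega\big(q(1),\p_sq(1)\big)=-\sigma w'(\ell)\cdot\ell w'(\ell)=\ell\big(w_2'(\ell)^2-w_1'(\ell)^2\big).
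\]
A nonzero element of $\ker L_\pm$ has nonzero derivative at $\ell$. The form is therefore nondegenerate with $z_-$ positive squares, and \eqref{eq:Mas} gives the value $z_-$ for the first term.

For the second term, homotopy invariance lets us replace the segment from $(0,0)$ to $(\e,0)$ by \eqref{eq:detour}. Given $w\in\ker T(\la,\mu)$, vary $\mu$ in the differential equation while keeping $w(0)$ and $w'(0)$ fixed. Then $T\p_\mu w=-w$, so by \eqref{eq:Green} the crossing form in the direction of increasing $\mu$ is
\[
\omega(\Tr_1w,\Tr_1\p_\mu w)=\|w\|^2 .
\]
It is positive definite. By \eqref{eq:Mas}, the three segments contribute $0$, $0$ and $-\nu$.
\end{proof}

\subsection{Counting the real eigenvalues}\label{subsec:count}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
The analytic function $\det M(\la,0)$ tends to $\pm1$ as $\la\to\infty$, so its zeros are isolated. Take $\e$ so small that none lies in $(0,\e]$. By Lemmas~\ref{lem:M} and~\ref{lem:detour},
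\[
n_-(M(\e,0))=P+\nu,\qquad n_-\Big(\lim_{\la\to\infty}M(\la,0)\Big)=Q+z_-,
\]
and both matrices are invertible. Hence $|P+\nu-Q-z_-|$ of the ordered eigenvalues of $M(\la,0)$ have opposite signs at $\e$ and at infinity. Each of them vanishes somewhere in $(\e,\infty)$. If $k$ of them vanish at the same $\la$, then $\dim\ker(N-\la)\geq k$ by Lemma~\ref{lem:M}(i). Therefore
\begin{equation}\label{eq:count}
n_+(N)\geq|P-Q-(z_--\nu)|,
\end{equation}
which is \eqref{eq:bound} by Lemma~\ref{lem:corner}.

Since $n_-(M(\la,0))$ is constant on $(0,\e]$, neither $\nu$ nor $\fc$ changes when $\e$ is decreased. The positive eigenvalues of $M(0,0)$ stay positive for small $\la$, so $P+\nu\leq P+\dim\ker M(0,0)$. Thus $0\leq\nu\leq z_++z_-$, that is, $-z_+\leq\fc\leq z_-$.
\end{proof}

\section{The eigenvalue curves near the corner}\label{sec:curves}

To evaluate $\nu$, we repeat the construction of $M$ with $Z\coloneqq\ker H$ in place of $E$, and let the length of the interval vary. Matrices on $Z$ are written in the basis $e_1=(u,0)$, $e_2=(0,v)$, with the $j$th row and column omitted if $j\notin\cJ$.

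\subsection{A local matrix}

On $\dom H$ let
\[
H_s\coloneqq-s^{-2}\sigma\p_{xx}+\diag\big(-g(sx),h(sx)\big).
\]
Then $H_s[w(s\,\cdot)]=(Hw)(s\,\cdot)$, so $(\la,s)\in\Sigma$ if and only if $H_s-\la S$ has a kernel. Let $\Pi_0$ be the orthogonal projection onto $Z$. The operator $G\coloneqq(H+\Pi_0)^{-1}$ is the identity on $Z$, and $\|G\|\leq1/(2\delta)$. Hence the symmetric matrix
\[
F(\la,s,\mu)\coloneqq\big(I-\Pi_0(H_s-\la S+\mu+\Pi_0)^{-1}\big)\big|_Z
\]
is defined for $(\la,s)$ near $(0,1)$ and $\mu\in[0,\delta]$. It is $C^2$, analytic in $\la$, and zero at $(0,1,0)$. Repeating the proof of Lemma~\ref{lem:M}(i), (ii) with $\Pi_0$ in place of $\kappa\sigma\Pi$ gives $\dim\ker F=\dim\ker(H_s-\la S+\mu)$ and $\p_\mu F>0$. The proof of Lemma~\ref{lem:detour} then gives
\begin{equation}\label{eq:nuF}
\nu=n_-(F(\e,1,0)).
\end{equation}

From now on we set $\mu=0$ and omit it. Expanding the inverse, we find that on $Z$
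\begin{equation}\label{eq:expand}
F(\la,1)=-\la\Pi_0S-\la^2\Pi_0SGS+O(\la^3),\qquad \p_sF(0,1)=\Pi_0H',
\end{equation}
where $H'\coloneqq\p_sH_s|_{s=1}$. For $w\in Z$, continued as a solution past $\ell$, differentiating $H_s[w(s\,\cdot)]=0$ gives $H'w=-H(xw')$. By \eqref{eq:Green},
\[
\langle w,H'w\rangle=\omega\big(\Tr_1w,\Tr_1(xw')\big)=-\ell\,\sigma w'(\ell)\cdot w'(\ell).
\]
Consequently
\[
B\coloneqq\p_sF(0,1)=\ell\diag\big(-u'(\ell)^2,\,v'(\ell)^2\big),
\]
which is invertible.

If $\ker L_+\perp\ker L_-$, then $SZ\perp Z$. In this case $GSe_1=(0,\widehat v)$ and $GSe_2=(\widehat u,0)$, where $\widehat v\perp\ker L_-$ and $\widehat u\perp\ker L_+$. So \eqref{eq:expand} becomes
\begin{equation}\label{eq:second}
\begin{aligned}
F(\la,1)&=-\la^2\diag\big(\langle\widehat v,u\rangle,\langle\widehat u,v\rangle\big)+O(\la^3)\\
&=-\la^2B\diag(r_1,r_2)+O(\la^3).
\end{aligned}
\end{equation}

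\subsection{Concavity and the value of the corner term}

\begin{proof}[Proof of Theorem~\ref{thm:curves}]
(1) By \eqref{eq:expand}, $\la^{-1}F(\la,1)\to-\langle u,v\rangle S$ as $\la\to0$. The limit has one eigenvalue of each sign. Thus $\nu=1$ by \eqref{eq:nuF}, and $\fc=z_--\nu=0$.

(2) Write
\[
F(\la,s)=F(\la,1)+(s-1)\widetilde B(\la,s),\qquad
\widetilde B(\la,s)\coloneqq\int_0^1(\p_sF)\big(\la,1+t(s-1)\big)\,dt.
\]
Here $\widetilde B$ is $C^1$, $\widetilde B(0,1)=B$ is invertible, and $F(\la,1)=O(\la^2)$. Hence all points of $\Sigma$ near $(0,1)$ satisfy $|s-1|\leq C\la^2$, for some constant $C>\max_j|r_j|$. We therefore substitute $s=1+\la^2r$ with $|r|\leq C$. By \eqref{eq:second}, the matrix
\[
K(\la,r)\coloneqq\la^{-2}F(\la,1+\la^2r)=\la^{-2}F(\la,1)+r\widetilde B(\la,1+\la^2r)
\]
extends to a $C^1$ function across $\la=0$, with
\[
K(0,r)=B\diag(r-r_1,\,r-r_2).
\]
This is singular only for $r=r_j$, $j\in\cJ$. There zero is a simple eigenvalue, so it continues as a $C^1$ function of $(\la,r)$, whose $r$-derivative at $(0,r_j)$ is $B_{jj}\neq0$. By the implicit function theorem and compactness of $[-C,C]$, for small $\la$ the matrix $K(\la,r)$ is singular exactly at points $r=\rho_j(\la)$, where $\rho_j$ is $C^1$ and $\rho_j(0)=r_j$. The functions $s_j(\la)\coloneqq1+\la^2\rho_j(\la)$ then describe $\Sigma$ and have the stated derivatives.

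For small $\e>0$ we have $\rho_j(\e)\neq0$, since $\e$ is not an eigenvalue of $N$. So $s_j^\sharp=\sgn\rho_j(\e)$ for $j\in\cJ$. Now let $r$ increase from $-C$ to $0$. The number $n_-(K(\e,r))$ starts at $n_-(K(0,-C))=z_-$ and ends at $\nu$, by \eqref{eq:nuF}. Because $B_{11}<0<B_{22}$, it rises by one at $\rho_1(\e)$ and falls by one at $\rho_2(\e)$. The point $\rho_j(\e)$ is passed exactly when $s_j^\sharp=-1$. Hence
\[
\nu=z_-+\tfrac12(1-s_1^\sharp)-\tfrac12(1-s_2^\sharp),
\]
and \eqref{eq:sharp} follows from $\fc=z_--\nu$.
\end{proof}

\section{Applications}\label{sec:applications}

\subsection{The Jones--Grillakis criterion for abstract operators}

The differential equation entered Section~\ref{sec:matrix} only through the definition of $\fc$ and Lemma~\ref{lem:corner}. The count itself is more general.

\begin{prop}
Let $L_\pm$ be selfadjoint operators in a real Hilbert space. Suppose that, for some $\eta>0$, their spectra in $(-\infty,\eta)$ consist of finitely many eigenvalues of finite multiplicity. Define $N$ on $\dom L_+\times\dom L_-$, and define $P$, $Q$, $z_\pm$ and $\nu$ as in Section~\ref{sec:setup}, with multiplicities and with $2\delta<\eta$. Then \eqref{eq:count} holds and $0\leq\nu\leq z_++z_-$. In particular,
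\begin{equation}\label{eq:JG}
n_+(N)\geq\max\{P-Q-z_-,\;Q-P-z_+\}.
\end{equation}
\end{prop}

\begin{proof}
Only the proof of Lemma~\ref{lem:M}(iv) needs a change, as $S$ may not preserve $\dom H$. Identity \eqref{eq:decay} holds for every $e$ in the dense subspace $S\dom H$. Since $\|R\|\leq1/\delta$, it follows that $R(\la,0)e\to0$ for every $e$, and in particular on $E$.
\end{proof}

This allows essential spectrum, matrix potentials and several space dimensions. For the operators \eqref{eq:N}, inequality \eqref{eq:JG} gives a positive eigenvalue unless $-z_+\leq P-Q\leq z_-$. This contains the instability criterion of \cite[Corollary 2.7]{CCLM}.

\subsection{Relation to constrained eigenvalue counts}

Return to \eqref{eq:N} and assume $\ker L_+\perp\ker L_-$. Put $D_-=-\langle\widehat v,u\rangle$ if $z_+=1$ and $D_+=\langle\widehat u,v\rangle$ if $z_-=1$, and regard each as an empty matrix otherwise. If those present are nonzero, then \eqref{eq:nuF} and \eqref{eq:second} give $\nu=n_-(D_-)+z_--n_-(D_+)$. Hence
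\[
\fc=n_-(D_+)-n_-(D_-).
\]
This recovers \cite[Proposition 5.11]{CCLM}, which identifies $\fc$ with the correction term in \cite{KKS}.

\end{document}
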